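# A PERFECTLY NORMAL SPACE WHICH IS NOT REALCOMPACT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that there is a perfectly normal space of cardinality $\aleph_1$ which is not realcompact. This answers a question of Blair, so e.g. no forcing axiom excludes such spaces. The space is also locally countable and collectionwise normal. The main tool is a theorem on guessing stationary subsets of $\omega_1$ relative to a sequence of ideals.

## Annotated Content

**§1 Guessing relative to ideals on $\omega_1$**

[We state the main theorem (1.1). From Moore's colouring we define ideals $I_\delta$ for $\delta<\omega_1$, and prove that each stationary set is $I_\delta$-positive for club many $\delta$ (1.8). We add a parallel claim on families of intervals (1.9).]

**§2 The space**

[We use the ideals to define a topology on pairs of countable ordinals. We show that a closed set with nonstationary projection has small clopen neighbourhoods (2.4, 2.7).]

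**§3 Closed sets and clubs**

[Each closed set either contains or misses all pairs from some club (3.2, 3.3). We deduce that the space is perfectly normal and not realcompact (3.4, 3.5), and lastly that it is collectionwise normal (3.6).]

## §1 Guessing relative to ideals on $\omega_1$

A Tychonoff space is *realcompact* iff every ultrafilter of zero sets with the countable intersection property has nonempty intersection; see [En, §3.11]. A discrete space of measurable cardinality is perfectly normal and not realcompact. Blair asked whether there is such a space below the first measurable cardinal; see [HI] for the history.

Ostaszewski [Os] constructed from $\diamondsuit$ a perfectly normal, countably compact, noncompact space, and this is an example. By Weiss [We], $\mathrm{MA}_{\aleph_1}$ excludes countably compact examples. Hernández-Hernández and Ishiu [HI] used a club guessing sequence to show that an example of size $\aleph_1$ is consistent with $\mathrm{MA}_{\aleph_1}$; see also [Is]. To our knowledge no example was known in ZFC, in any cardinality below the first measurable.

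**1.1 Theorem.** 1) There is a perfectly normal Hausdorff space $X$ of cardinality $\aleph_1$ which is not realcompact.

2) Moreover, $X$ is locally countable and collectionwise normal, and each of its open sets is a countable union of clopen sets.

*Proof.* The space is defined in 2.1 and 2.2. For 1) see 3.5. For 2) see 2.3, 3.6 and 3.4. $\square_{1.1}$

The cardinality is the least possible, since countable Tychonoff spaces are realcompact.

Our guessing resembles that of Shelah [Sh:413]. There a set counts as guessed at $\delta$ when it is positive for a local ideal $I_\delta$. The guessing is combined with strong colourings attached to points below $\delta$, and ideals are shown to be proper by induction on a rank. We work on $\omega_1$, where guessing clubs by ladders is not provable (see [IR]). The colouring is Moore's [Mo].

Two further ideas are borrowed. One is to get perfect normality from a dichotomy for closed sets, together with making nonstationary sets $\sigma$-discrete; this is the approach of [HI]. The other is to refine the order topology of $\omega_1$ by a topology with good covering properties, as in Pol [Po] and Reed [Re].

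*Notation.* Ordinals are countable unless said otherwise, and intervals are intervals of ordinals. For $E\subseteq\omega_1$ let
$$\operatorname{acc}(E)=\{\beta:0<\beta<\omega_1,\ \beta=\sup(E\cap\beta)\}.$$
If $\varepsilon\in E$ is not the last element of $E$, and $E$ is clear from the context, $\varepsilon'$ denotes the next element of $E$.

The one deep result we quote is the following case of Moore's oscillation lemma ([Mo], Lemma 4.1 of the arXiv version).

**1.2 Fact.** There is $\operatorname{osc}:[\omega_1]^2\to\omega$ with this property. Suppose $0<k<\omega$, $\mathcal A\subseteq[\omega_1]^k$ is uncountable and pairwise disjoint, $B\subseteq\omega_1$ is uncountable, and $n<\omega$. *Then* there are $a\in\mathcal A$ and $\beta_0,\dots,\beta_n\in B$, all above $\max a$, such that
$$\operatorname{osc}(\zeta,\beta_m)=\operatorname{osc}(\zeta,\beta_0)+m\qquad(\zeta\in a,\ m\le n).$$

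**1.3 Definition.** 1) Fix reals $t_\zeta$ $(\zeta<\omega_1)$ which together with $1$ are linearly independent over $\mathbb Q$. For $\zeta<\beta$ let $c(\zeta,\beta)$ be the $i<\omega$ such that the fractional part of $\operatorname{osc}(\zeta,\beta)\,t_\zeta$ lies in $[1-2^{-i},1-2^{-i-1})$.

2) Let $K(\zeta,i)=\{\beta:\zeta<\beta<\omega_1,\ c(\zeta,\beta)=i\}$.

3) $\mathcal K_\delta$ is the Boolean algebra of subsets of $\omega_1$ generated by the $K(\zeta,i)$ with $\zeta<\delta$. So $\langle\mathcal K_\delta:\delta<\omega_1\rangle$ is an increasing continuous sequence of countable algebras.

4) A *pattern* is a nonempty finite partial function $p$ from $\omega_1$ to $\omega$. It is *above* $\xi$ if $\min\operatorname{dom}(p)\ge\xi$. Let $[p]=\bigcap\{K(\zeta,p(\zeta)):\zeta\in\operatorname{dom}(p)\}$.

Claims 1.4 and 1.5(2) are essentially Moore's. We include the proofs.

**1.4 Claim.** If $p_\nu$ $(\nu<\omega_1)$ are patterns with pairwise disjoint domains and $B\subseteq\omega_1$ is uncountable, *then* $B\cap[p_\nu]\ne\emptyset$ for some $\nu$.

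*Proof.* Without loss of generality $\operatorname{dom}(p_\nu)=\{\zeta_{\nu,0}<\dots<\zeta_{\nu,k-1}\}$ and $p_\nu(\zeta_{\nu,l})=i_l$, where $k$ and the $i_l$ do not depend on $\nu$. In the torus $(\mathbb R/\mathbb Z)^k$ let
$$O=\prod_{l<k}(1-2^{-i_l},\,1-2^{-i_l-1}),\qquad \bar t_\nu=\langle t_{\zeta_{\nu,l}}:l<k\rangle .$$
By Kronecker's theorem the open sets $O-m\bar t_\nu$ $(m<\omega)$ cover the torus. By compactness those with $m\le n_\nu$ suffice, for some $n_\nu<\omega$. Without loss of generality $n_\nu=n$ for all $\nu$.

Apply 1.2 to the domains, $B$ and $n$, getting $\nu$ and $\beta_0,\dots,\beta_n$. For some $m\le n$ we have
$$\langle\operatorname{osc}(\zeta_{\nu,l},\beta_0)\,t_{\zeta_{\nu,l}}:l<k\rangle+m\bar t_\nu\in O,$$
and then $\beta_m\in[p_\nu]$. $\square_{1.4}$

**1.5 Claim.** 1) For every stationary $A\subseteq\omega_1$ there is $\xi(A)<\omega_1$ such that $A\cap[p]$ is stationary for every pattern $p$ above $\xi(A)$.

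2) Every family of sets of the form $[p]$ has a countable subfamily with the same union.

*Proof.* 1) Otherwise choose patterns $p_\nu$ $(\nu<\omega_1)$ with pairwise disjoint domains, such that $p_\nu$ is above $\nu$ and $A\cap[p_\nu]$ is nonstationary. As $[p_\nu]\subseteq(\nu,\omega_1)$, Fodor's lemma shows that $\bigcup_\nu(A\cap[p_\nu])$ is nonstationary. Now $B=A\setminus\bigcup_\nu[p_\nu]$ contradicts 1.4.

2) Otherwise there are patterns $p_\nu$ and ordinals $\beta_\nu\in[p_\nu]\setminus\bigcup_{\mu<\nu}[p_\mu]$ for $\nu<\omega_1$. The $p_\nu$ are distinct. By the $\Delta$-system lemma we may assume $p_\nu=p\cup q_\nu$, where $p$ is fixed (possibly empty) and the $q_\nu$ are patterns with pairwise disjoint domains. Thinning out again, $\beta_\mu<\min\operatorname{dom}(q_\nu)$ whenever $\mu<\nu$.

By 1.4 there are an even $\mu$ and an odd $\nu$ with $\beta_\nu\in[q_\mu]$. Necessarily $\mu<\nu$. As $p\subseteq p_\nu$, we get $\beta_\nu\in[p_\mu]$, a contradiction. $\square_{1.5}$

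**1.6 Definition.** Let $D\subseteq\omega_1$.

1) $D$ is *$\xi$-small* if it is covered by finitely many sets $K(\zeta,i)$ with $\zeta\ge\xi$.

2) $D$ is *$\xi$-sparse* if for every nonzero $\beta\in D$ there is $\varepsilon<\beta$ such that $D\cap(\varepsilon,\beta)$ is $\xi$-small.

3) For $0<\delta<\omega_1$ let $D\in I_\delta$ iff for every $\xi<\delta$ there is $\varepsilon<\delta$ such that $D\cap(\varepsilon,\delta)$ is a union of finitely many $\xi$-sparse sets.

**1.7 Observation.** 1) Singletons, $\xi$-small sets and subsets of $\xi$-sparse sets are $\xi$-sparse. If $\xi_0\le\xi_1$, then $\xi_1$-sparse sets are $\xi_0$-sparse.

2) If $J_s$ are pairwise disjoint intervals of the form $(\eta,\zeta]$ and each $D_s\subseteq J_s$ is $\xi$-sparse, *then* $\bigcup_sD_s$ is $\xi$-sparse.

3) $I_\delta$ is an ideal, possibly improper. For any $\varepsilon<\delta$, whether $D\in I_\delta$ depends only on $D\cap(\varepsilon,\delta)$.

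4) Every countable $\xi$-sparse $D\subseteq(\xi,\omega_1)$ is included in a $\xi$-sparse set $\hat D$ which is a union of sets of the form $(\eta_0,\eta_1]\cap K(\zeta,i)$ with $\zeta\ge\xi$.

*Proof.* Parts 1)–3) are immediate from the definitions.

4) List $D$ as $\beta_0,\beta_1,\dots$. Since $\beta_n\in K(\xi,c(\xi,\beta_n))$, there are $\varepsilon_n<\beta_n$ and a finite union $L_n$ of sets $K(\zeta,i)$, $\zeta\ge\xi$, with $D\cap(\varepsilon_n,\beta_n]\subseteq L_n$. Let
$$Q_n=(\varepsilon_n,\beta_n]\setminus\bigcup_{m<n}(\varepsilon_m,\beta_m].$$
The $Q_n$ are pairwise disjoint and cover $D$. Each is a finite disjoint union of intervals $(\eta_0,\eta_1]$. By 2), $\hat D=\bigcup_n(Q_n\cap L_n)$ is as required. $\square_{1.7}$

**1.8 Claim.** If $A\subseteq\omega_1$ is stationary, *then* $A\notin I_\delta$ for every $\delta$ in some club.

*Proof.* Let $\xi=\xi(A)$. If $L$ is $\xi$-small, then $A\setminus L$ is stationary.

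[Why? There is a pattern $p$ above $\xi$ with $[p]\cap L=\emptyset$, as only finitely many colours have to be avoided at finitely many coordinates.]

Let $E_{-1}=\omega_1$. For $r<\omega$ let $E_r$ be the set of limit $\delta\in E_{r-1}$ such that
$$\delta=\sup\bigl(\delta\cap E_{r-1}\cap(A\setminus L)\bigr)\quad\text{for every $\xi$-small }L\in\mathcal K_\delta .$$
Each $E_r$ is a club, by diagonal intersection. For $\delta\in E_r$ the displayed equality holds for every $\xi$-small $L$, because $K(\zeta,i)\cap\delta=\emptyset$ when $\zeta\ge\delta$. We prove by induction on $r$:

$(*)_r$ if $\delta\in E_r$, $\varepsilon<\delta$ and $L$ is $\xi$-small, then $(A\setminus L)\cap(\varepsilon,\delta)$ is not covered by $r$ many $\xi$-sparse sets.

For $r=0$ this says that the set is nonempty, which is clear. Suppose $\delta\in E_{r+1}$ and the set is covered by $\xi$-sparse sets $D_0,\dots,D_r$. Choose $\beta\in E_r\cap(A\setminus L)\cap(\varepsilon,\delta)$. Without loss of generality $\beta\in D_r$. So for some $\eta\in[\varepsilon,\beta)$ the set $L^*=D_r\cap(\eta,\beta)$ is $\xi$-small. Now $D_0,\dots,D_{r-1}$ cover $(A\setminus(L\cup L^*))\cap(\eta,\beta)$, contradicting $(*)_r$.

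Hence $A\notin I_\delta$ whenever $\xi<\delta\in\bigcap_rE_r$. $\square_{1.8}$

**1.9 Claim.** Assume $S\subseteq\omega_1$ is stationary and $f:S\to\omega_1$. *Then* every $\alpha$ in some club satisfies the following for all $r<\omega$:

$\boxtimes_r$ if $\varepsilon<\alpha$ and each $\mathcal J_l$ $(l<r)$ is a family of pairwise disjoint intervals of the form $(\eta,\zeta]$, then there is $\gamma\in S\cap(\varepsilon,\alpha)$ such that

- (a) $f(\gamma)<\alpha$;
- (b) if $\gamma\in(\eta,\zeta]\in\bigcup_{l<r}\mathcal J_l$, then $f(\gamma)\le\zeta$.

*Proof.* Let $E_0=\{\alpha\in\operatorname{acc}(S):f[S\cap\alpha]\subseteq\alpha\}$ and $E_{r+1}=\operatorname{acc}(S\cap E_r)$. These clubs decrease. It suffices to prove $\boxtimes_r$ for $\alpha\in E_r$, and we do this by induction on $r$. The case $r=0$ is clear.

Let $\alpha\in E_{r+1}$, and let $\varepsilon,\mathcal J_0,\dots,\mathcal J_r$ be given. Choose $\beta\in S\cap E_r\cap(\varepsilon,\alpha)$. If $\beta$ lies in none of the intervals, take $\gamma=\beta$.

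Otherwise, without loss of generality $\beta\in(\eta,\zeta]\in\mathcal J_r$. Let $\gamma$ be given by $\boxtimes_r$ for $\beta$, $\max\{\varepsilon,\eta\}$ and $\mathcal J_0,\dots,\mathcal J_{r-1}$. The only member of $\mathcal J_r$ containing $\gamma$ is $(\eta,\zeta]$, and $f(\gamma)<\beta\le\zeta$. $\square_{1.9}$

## §2 The space

The points are pairs $(\gamma,\beta)$. For regularity we need the sets $K(\zeta,i)$ to be clopen. On a single copy of $\omega_1$ this would give disjoint stationary closed sets. So we make $K(\zeta,i)$ clopen only in the columns $\gamma\le\zeta$, and each colour is forgotten as $\gamma$ grows.

**2.1 Definition.** 1) Let $X=\{(\gamma,\beta):0<\gamma<\beta<\omega_1\}$ and $\pi(\gamma,\beta)=\beta$. For $Y\subseteq X$ let $Y_\gamma=\{\beta:(\gamma,\beta)\in Y\}$. For $S\subseteq\omega_1$ let
$$X{\restriction}S=\{(\gamma,\beta)\in X:\gamma\in S\},\qquad X[S]=\{(\gamma,\beta)\in X:\gamma,\beta\in S\}.$$
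A *column* is a set $X{\restriction}\{\gamma\}$.

2) A *box* is a set $(\eta,\zeta]\times K(\zeta,i)$ with $\eta<\zeta$. Its *base* is $(\eta,\zeta]$ and its *top* is $\zeta$.

3) A *staircase* is the union of a family of boxes with pairwise disjoint bases. It is *below* $\alpha$ if all these boxes have top $<\alpha$.

4) A *frame at* $x=(\alpha,\beta)\in X$ is a set
$$U=\bigl((\varepsilon,\alpha]\times[p]\bigr)\setminus\bigcup_{l<r}H_l ,$$
where $\varepsilon<\alpha$, $r<\omega$, each $H_l$ is a staircase below $\alpha$, and $p$ is a pattern with $\min\operatorname{dom}(p)=\alpha$ and $\beta\in[p]$.

For such $U$ we have $x\in U\subseteq X$, $U_\alpha=[p]$, and $U_\gamma\in\mathcal K_\beta$ for every $\gamma$. The intersection of two frames at $x$ is a frame at $x$.

**2.2 Definition.** 1) A frame $U$ at $x=(\alpha,\beta)$ *shields $x$ from* $F\subseteq X$ if for every $\gamma$
$$\beta\notin(F\cap U)_\gamma\quad\text{and}\quad(F\cap U)_\gamma\in I_\beta .$$

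2) $F\subseteq X$ is *closed* if each $x\in X\setminus F$ is shielded from $F$ by some frame at $x$.

**2.3 Claim.** 1) This defines a topology on $X$.

2) The sets $X{\restriction}[0,\delta]$ and $\pi^{-1}[0,\delta]$ are clopen. Hence the topology refines the one inherited from $\omega_1\times\omega_1$, and $X$ is Hausdorff and locally countable.

3) Boxes, staircases and frames are clopen.

*Proof.* 1) Clearly $\emptyset$ and $X$ are closed. A frame shielding $x$ from $F$ shields it from every subset of $F$, so intersections of closed sets are closed. If $U^l$ shields $x$ from $F^l$ for $l=0,1$, then $U^0\cap U^1$ shields $x$ from $F^0\cup F^1$.

2) Let $x=(\alpha,\beta)$. Some frame at $x$ is included in, or disjoint from, $X{\restriction}[0,\delta]$. If $\beta>\delta$, every frame at $x$ shields it from $\pi^{-1}[0,\delta]$. If $\beta\le\delta$, every frame at $x$ shields it from the complement of this set. Finally, $\pi^{-1}[0,\delta]$ is countable.

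3) The box $B=(\eta,\zeta]\times K(\zeta,i)$ is included in the clopen set $Z=(\eta,\zeta]\times(\zeta,\omega_1)$. A point outside $Z$ is shielded from $Z$, hence from $B$. At a point of $Z$, a frame with $\varepsilon\ge\eta$ and $\zeta\in\operatorname{dom}(p)$ is included in, or disjoint from, $B$. So $B$ is clopen.

It follows that a staircase $H$ is open. Let $x=(\alpha,\beta)\notin H$. If $\alpha$ lies in the base $(\eta,\zeta]$ of one of its boxes, take a frame with $\varepsilon\ge\eta$ which shields $x$ from that box; it shields $x$ from $H$. Otherwise $H\cap X{\restriction}[0,\alpha]$ is a staircase below $\alpha$, so some frame at $x$ is disjoint from $H$. Thus $H$ is closed.

Frames are Boolean combinations of the sets already treated. $\square_{2.3}$

**2.4 Claim.** Assume

- (a) $0\in E\subseteq\omega_1$, $E$ has no last element, and $E$ is closed in $\delta=\sup E\le\omega_1$;
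- (b) every $x$ with $\pi(x)<\delta$ has a base of clopen neighbourhoods;
- (c) $G$ is closed, $W\supseteq G$ is open, and $\pi[G]\subseteq\delta\setminus\operatorname{acc}(E)$.

*Then* there is a clopen $V$ with $G\subseteq V\subseteq W$ and $\pi[V]\subseteq\delta\setminus\operatorname{acc}(E)$.

*Proof.* For $\varepsilon\in E$ let $J_\varepsilon=(\varepsilon,\varepsilon']$ and $Y^\varepsilon=\pi^{-1}[J_\varepsilon]$. The sets $Y^\varepsilon$ are countable, clopen and pairwise disjoint, and they cover $G$. We first work inside one of them.

Call $(\gamma,L,\xi,r)$ a *task at* $\varepsilon$ if

- (i) $0<\gamma\le\xi\le\varepsilon$, $r<\omega$ and $L\in\mathcal K_\varepsilon$;
- (ii) $\{\gamma\}\times L$ is a closed subset of $X$;
- (iii) $G_\gamma\cap L\cap J_\varepsilon$ is a union of $r$ many $\xi$-sparse sets.

Given a task, enlarge these $r$ sets as in 1.7(4), and let $D$ be the union of the enlarged sets. By 2.3, $(0,\xi]\times D$ is open. So by (ii)
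$$O=X\setminus\bigl(\{\gamma\}\times(L\setminus D)\bigr)$$
is open, and it includes $G\cap Y^\varepsilon$.

There are countably many tasks at $\varepsilon$. List the resulting open sets as $\langle O^l:l<\omega\rangle$, adding copies of $X$ if necessary. Let
$$W^\varepsilon=\{(\gamma,\beta)\in Y^\varepsilon\cap W:\ \gamma>\varepsilon,\ \text{ or }\ (\gamma,\beta)\in O^l\text{ for all }l\le c(\varepsilon,\beta)\}.$$
This set includes $G\cap Y^\varepsilon$. It is open, since $Y^\varepsilon$ is covered by the clopen sets $X{\restriction}(\varepsilon,\omega_1)$ and $(0,\varepsilon]\times K(\varepsilon,i)$, $i<\omega$, and on each of them only finitely many open conditions are imposed.

Choose a clopen $V^\varepsilon$ with $G\cap Y^\varepsilon\subseteq V^\varepsilon\subseteq W^\varepsilon$.

[Why is this possible? By (b), $Y^\varepsilon$ is a countable union of clopen sets, each included in $W^\varepsilon$ or disjoint from $G$. Make them pairwise disjoint, and take the union of those meeting $G$.]

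Now

$(*)$ if $(\gamma,L,\xi,r)$ is a task at $\varepsilon$, then $(V^\varepsilon)_\gamma\cap L$ is a union of $r+1$ many $\xi$-sparse sets.

[Why? If the task gave $D$ and $O^l$, this set is included in $D\cup\bigcup_{i<l}K(\varepsilon,i)$. The last union is $\xi$-small, as $\xi\le\varepsilon$.]

Let $V=\bigcup_{\varepsilon\in E}V^\varepsilon$. It remains to show that $V$ is closed, so let $x=(\alpha,\beta)\notin V$. If $\beta\in J_\varepsilon$, then by 1.7(3) a frame shielding $x$ from $V^\varepsilon$ shields it from $V$. If $\beta>\delta$, any frame at $x$ does.

We are left with $\beta\in\operatorname{acc}(E)$. Then $\beta\notin\pi[V]$. Let $U$ shield $x$ from $G$; we show that it shields $x$ from $V$. Fix $\gamma$ with $0<\gamma\le\alpha$ and let $L=U_\gamma$. The set $\{\gamma\}\times L$ is closed, being the intersection of a frame and a column. We have to prove $V_\gamma\cap L\in I_\beta$.

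Let $\xi<\beta$. By 1.7(1) we may increase $\xi$, so assume $\gamma\le\xi$ and $L\in\mathcal K_\xi$. As $G_\gamma\cap L\in I_\beta$, there are $\eta\in E\cap[\xi,\beta)$ and $r<\omega$ such that $G_\gamma\cap L\cap(\eta,\beta)$ is a union of $r$ many $\xi$-sparse sets. So $(\gamma,L,\xi,r)$ is a task at every $\varepsilon\in E\cap[\eta,\beta)$. By $(*)$ and 1.7(2), $V_\gamma\cap L\cap(\eta,\beta)$ is a union of $r+1$ many $\xi$-sparse sets. $\square_{2.4}$

**2.5 Claim.** Every point of $X$ has a base of clopen neighbourhoods.

*Proof.* We treat $x=(\alpha,\beta)$ by induction on $\beta$. Let $F$ be closed, $x\notin F$, and let $U$ shield $x$ from $F$. Then $N=U\cap\pi^{-1}[0,\beta]$ is a clopen neighbourhood of $x$, and $G=F\cap N$ is closed with $\pi[G]\subseteq\beta$.

There is a clopen $V\supseteq G$ with $\pi[V]\subseteq\beta$. If $\beta$ is a successor, take $V=\pi^{-1}[0,\beta)$. If $\beta$ is a limit, apply 2.4 to $W=X$ and a cofinal $E\subseteq\beta$ of order type $\omega$ containing $0$; clause (b) there is the induction hypothesis.

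Now $N\setminus V$ is a clopen neighbourhood of $x$ disjoint from $F$. $\square_{2.5}$

**2.6 Definition.** $Y\subseteq X$ is *null* if every $Y_\gamma$ is nonstationary. By Fodor's lemma, this holds iff $\pi[Y]$ is nonstationary.

**2.7 Conclusion.** 1) If $G$ is closed and null and $W\supseteq G$ is open, *then* there is a null clopen $V$ with $G\subseteq V\subseteq W$.

2) Every null set is a countable union of closed sets.

*Proof.* 1) Apply 2.4 and 2.5, with a club $E\ni0$ disjoint from $\pi[G]$.

2) Let $Y$ be null, and let $E\ni0$ be a club disjoint from $\pi[Y]$. Write $Y=\bigcup_nY^n$, where each $Y^n$ has at most one point in each of the countable sets $\pi^{-1}(\varepsilon,\varepsilon']$, $\varepsilon\in E$. By 1.7, $\pi[Y^n]$ is $\xi$-sparse for all $\xi$, so it belongs to every $I_\beta$.

Let $x=(\alpha,\beta)\notin Y^n$. There is at most one $\gamma$ with $(\gamma,\beta)\in Y^n$, and it is not $\alpha$. Any frame at $x$ which avoids the column of this $\gamma$ (if there is one) shields $x$ from $Y^n$. $\square_{2.7}$

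## §3 Closed sets and clubs

So far we have used no property of the colouring. Now we apply the guessing from §1.

**3.1 Definition.** Let $F\subseteq X$.

1) Let $S_F=\{\gamma:F_\gamma\text{ is stationary}\}$. We call $F$ *large* if $S_F$ is stationary.

2) Fix a club $E_F$ of limit ordinals such that: if $\gamma<\delta\in E_F$, $L\in\mathcal K_\delta$ and $F_\gamma\cap L$ is stationary, then
$$\xi(F_\gamma\cap L)<\delta\quad\text{and}\quad F_\gamma\cap L\notin I_\delta .$$

Such a club exists by 1.8 and diagonal intersection. Since $U_\gamma\in\mathcal K_\beta$ for a frame $U$ at $(\alpha,\beta)$, we have:

$\circledast$ if $\beta\in E_F$, $U$ is a frame at $(\alpha,\beta)$, and $(F\cap U)_\gamma\in I_\beta$ for all $\gamma$, then $F\cap U$ is null.

**3.2 Claim.** If $F$ is closed and large, *then* $X[E]\subseteq F$ for some club $E$.

*Proof.* Let $E\subseteq E_F$ be a club as in 1.9, for $S=S_F$ and $f(\gamma)=\xi(F_\gamma)$. Suppose $x=(\alpha,\beta)\in X[E]\setminus F$. Let
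$$U=\bigl((\varepsilon,\alpha]\times[p]\bigr)\setminus\bigcup_{l<r}H_l$$
shield $x$ from $F$. By $\circledast$, $F\cap U$ is null.

Apply 1.9 to $\alpha$, $\varepsilon$ and the families of bases of the $H_l$, getting $\gamma\in S_F\cap(\varepsilon,\alpha)$. Then $f(\gamma)<\alpha$, and $U_\gamma$ is $[p]$ minus finitely many sets $K(\zeta,i)$ with $f(\gamma)\le\zeta<\alpha$. As $p$ is above $\alpha$, we can extend it to a pattern $q$ above $f(\gamma)$ with $[q]\subseteq U_\gamma$. By 1.5(1), $F_\gamma\cap[q]$ is stationary. So $F\cap U$ is not null, a contradiction. $\square_{3.2}$

**3.3 Claim.** If $F$ is closed and not large, *then* there are a club $D$ and a clopen $Y\supseteq X{\restriction}D$ such that $F\cap Y$ is null. In particular $F\cap X[E]=\emptyset$ for some club $E$.

*Proof.* Let $C\subseteq E_F$ be a club disjoint from $S_F$. For $\alpha\in C$ choose $\beta\in E_F\setminus F_\alpha$ above $\alpha$, and a frame
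$$U^\alpha=\bigl((\varepsilon_\alpha,\alpha]\times[p_\alpha]\bigr)\setminus\bigcup_{l<r_\alpha}H^\alpha_l$$
shielding $(\alpha,\beta)$ from $F$. By $\circledast$, $F\cap U^\alpha$ is null. We can omit $p_\alpha$:

$(*)$ if $\varepsilon_\alpha<\gamma<\alpha$, then $F_\gamma\setminus\bigcup_{l<r_\alpha}(H^\alpha_l)_\gamma$ is nonstationary.

[Why? This set has the form $F_\gamma\cap L$ with $L\in\mathcal K_\alpha$. If it is stationary, then $\xi(F_\gamma\cap L)<\alpha$, as $\alpha\in E_F$. But then $F_\gamma\cap L\cap[p_\alpha]=(F\cap U^\alpha)_\gamma$ is stationary.]

By Fodor's lemma there are $\varepsilon^*$, $r$ and a stationary $C^*\subseteq C$ such that $\varepsilon_\alpha=\varepsilon^*$ and $r_\alpha=r$ for all $\alpha\in C^*$. Let $D\subseteq C$ be the closure of $C^*$ in $\omega_1$.

Each $\alpha\in D\setminus\operatorname{acc}(D)$ belongs to $C^*$; for such $\alpha$ let $\alpha^-=\max((D\cap\alpha)\cup\{\varepsilon^*\})$. The intervals $(\alpha^-,\alpha)$ are pairwise disjoint, and their union is $(\varepsilon^*,\omega_1)\setminus D$. For $l<r$ let
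$$H_l=\bigcup\{H^\alpha_l\cap X{\restriction}(\alpha^-,\alpha):\alpha\in D\setminus\operatorname{acc}(D)\}.$$
A box of $H^\alpha_l$ has top $<\alpha$, so its intersection with $X{\restriction}(\alpha^-,\alpha)$ is empty or is a box with the same top. Hence $H_l$ is a staircase.

The set $Y=X{\restriction}(\varepsilon^*,\omega_1)\setminus\bigcup_{l<r}H_l$ is clopen and includes $X{\restriction}D$. For $\gamma\in D$ the set $(F\cap Y)_\gamma$ is nonstationary because $\gamma\notin S_F$. For the other $\gamma>\varepsilon^*$ it is nonstationary by $(*)$. So $F\cap Y$ is null.

For the last sentence take a club $E\subseteq D$ disjoint from $\pi[F\cap Y]$. $\square_{3.3}$

**3.4 Claim.** Every open subset of $X$ is a countable union of clopen sets.

*Proof.* Fix a closed $F$. Call $Y\subseteq X$ *tame* if $Y\setminus F$ is covered by countably many clopen sets disjoint from $F$. The tame sets are closed under subsets and countable unions. We prove in five steps that $X$ is tame.

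(a) *Null sets are tame.* If $Y$ is null, then by 2.7(2) the set $Y\setminus F$ is a countable union of closed null sets. Apply 2.7(1) to each of them, with $W=X\setminus F$.

(b) *If $Y$ is clopen and $F\cap Y$ is null, then $Y$ is tame.* By 2.7(1) there is a null clopen $V\supseteq F\cap Y$. Then $V$ is tame by (a), and $Y\setminus V$ is clopen and disjoint from $F$.

(c) *Every column $X{\restriction}\{\alpha\}$ is tame.* For each $\beta\in E_F\setminus F_\alpha$ above $\alpha$, choose a frame $U^\beta$ shielding $(\alpha,\beta)$ from $F$. It is tame by $\circledast$ and (b). Each $(U^\beta)_\alpha$ has the form $[p]$. So by 1.5(2) countably many of these frames cover all the points $(\alpha,\beta)$ in question. The other points of the column lie in $F$ or in the null set $\pi^{-1}[\omega_1\setminus E_F]$.

(d) *If $S$ is nonstationary, then $X{\restriction}S$ is tame.* Let $E\ni0$ be a club with $\operatorname{acc}(E)\cap S=\emptyset$. For $\varepsilon\in E$ and $i<\omega$ let
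$$B_{\varepsilon,i}=(\varepsilon,\varepsilon']\times K(\varepsilon',i).$$
A point $(\gamma,\beta)\in X{\restriction}S$ lying in none of these boxes satisfies $\varepsilon<\gamma<\beta\le\varepsilon'$ for some $\varepsilon\in E$. So the set of such points is null.

By (c) each box is tame, so $B_{\varepsilon,i}\setminus F=\bigcup_nV_{\varepsilon,i,n}$ for some clopen sets $V_{\varepsilon,i,n}$. For fixed $i,n$ the set $\bigcup_\varepsilon V_{\varepsilon,i,n}$ is open. Its complement in the clopen staircase $\bigcup_\varepsilon B_{\varepsilon,i}$ is open too, so it is clopen. Hence the union of all the boxes is tame.

(e) *$X$ is tame.* If $F$ is large, take $E$ from 3.2. Then
$$X\setminus F\subseteq X{\restriction}(\omega_1\setminus E)\ \cup\ \pi^{-1}[\omega_1\setminus E],$$
and we use (d) and (a). If $F$ is not large, take $D$ and $Y$ from 3.3. Then $X=Y\cup X{\restriction}(\omega_1\setminus D)$, and we use (b) and (d). $\square_{3.4}$

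**3.5 Conclusion.** 1) $X$ is perfectly normal.

2) $X$ is not realcompact.

3) $X$ carries a two-valued Borel probability measure $m$ such that every point has a neighbourhood of measure zero.

*Proof.* 1) Let $F$ be closed, and write $X\setminus F=\bigcup_nV_n$ with each $V_n$ clopen. Then $F$ is the zero set of the continuous function $\sum_n2^{-n}\mathbf 1_{V_n}$. A Hausdorff space in which every closed set is a zero set is perfectly normal.

2) Let $\mathcal U$ be the family of closed sets which include $X[E]$ for some club $E$. By the proof of 1), it is a filter of zero sets. It is closed under countable intersections. Each $X[E]$ is closed by 2.3(2), so it belongs to $\mathcal U$; hence $\bigcap\mathcal U=\emptyset$. By 3.2 and 3.3, a closed set outside $\mathcal U$ is disjoint from a member of $\mathcal U$. So $\mathcal U$ is an ultrafilter of zero sets with the countable intersection property and with empty intersection.

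3) The sets which include or miss $X[E]$ for some club $E$ form a $\sigma$-algebra. By 3.2 and 3.3 it contains the closed sets. Let $m$ be $1$ in the first case and $0$ in the second. The open sets $\pi^{-1}[0,\delta]$ have measure zero and cover $X$. $\square_{3.5}$

**3.6 Claim.** $X$ is collectionwise normal.

*Proof.* Let $\langle F^t:t\in T\rangle$ be a discrete family of nonempty closed sets, with $T\ne\emptyset$. The sets $F=\bigcup_tF^t$ and $G^t=F\setminus F^t$ are closed.

Let $\mathcal C$ be the family of clopen sets which can be partitioned into clopen sets, each meeting at most one $F^t$. It is closed under clopen subsets. This time call a set *tame* if it is covered by countably many members of $\mathcal C$.

It suffices to show that $X$ is tame. Indeed, making the countable cover disjoint, we get a partition of $X$ into open sets each meeting at most one $F^t$. To each $t$ we then assign the union of the pieces which meet $F^t$. We follow the steps of 3.4.

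(a) *Null sets are tame.* A countable clopen set is in $\mathcal C$, by 2.5 and the discreteness of the family. A null clopen set $V$ is partitioned into the countable clopen sets $V\cap\pi^{-1}(\varepsilon,\varepsilon']$, where $\varepsilon$ ranges over a club containing $0$ and disjoint from $\pi[V]$. So $V\in\mathcal C$. Now use 2.7.

(b) *If $Y$ is clopen and $G^t\cap Y$ is null for some $t$, then $Y$ is tame.* Take a null clopen $V\supseteq G^t\cap Y$. Both $V$ and $Y\setminus V$ are in $\mathcal C$.

(c) *Columns are tame.* For each $\beta$, only countably many $t$ satisfy $\min\pi[F^t]<\beta$. So there is a club $E\subseteq E_F$ such that $\beta\in E_{G^t}$ whenever $\min\pi[F^t]<\beta\in E$.

Let $x=(\alpha,\beta)$ with $\beta\in E$. Choose $t$ with $x\notin G^t$, and a frame $U$ shielding $x$ from $G^t$. If $\min\pi[F^t]<\beta$, then $G^t\cap U$ is null by $\circledast$. Otherwise $F$ and $G^t$ agree on $\pi^{-1}[0,\beta)$, so $(F\cap U)_\gamma\in I_\beta$ for all $\gamma$, and even $F\cap U$ is null by $\circledast$. In both cases $U$ is tame by (b).

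For fixed $\alpha$, by 1.5(2) countably many such frames cover the points $(\alpha,\beta)$ with $\beta\in E$. The rest of the column is null.

(d) *If $S$ is nonstationary, then $X{\restriction}S$ is tame.* Take the boxes $B_{\varepsilon,i}$ from 3.4(d); they cover $X{\restriction}S$ up to a null set. By (c), $B_{\varepsilon,i}=\bigcup_nV_{\varepsilon,i,n}$ with $V_{\varepsilon,i,n}\in\mathcal C$. As there, $\bigcup_\varepsilon V_{\varepsilon,i,n}$ is clopen. Being a disjoint union of members of $\mathcal C$, it is in $\mathcal C$.

(e) *$X$ is tame.* First, some $G^t$ is not large.

[Why? This is clear if $F$ is not large. Otherwise $m(F)=1$ by 3.2. Every union of sets $F^t$ is closed, so $\{T^*\subseteq T:m(\bigcup_{t\in T^*}F^t)=1\}$ is a countably complete ultrafilter on $T$. As $|T|\le\aleph_1$, it is principal. So $m(G^t)=0$ for some $t$, and by 3.2 this $G^t$ is not large.]

Apply 3.3 to $G^t$, getting $D$ and $Y$. Then $X=Y\cup X{\restriction}(\omega_1\setminus D)$ is tame by (b) and (d). $\square_{3.6}$

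The construction leaves the following open.

**3.7 Question.** Is there in ZFC a first countable, perfectly normal space, of cardinality below the first measurable, which is not realcompact?
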